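\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Dl}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cEP}{\mathcal E\mathrm P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\HD}{\mathrm{HD}}
\newcommand{\Int}{\mathrm{Int}}

\title[Critically Finite Random Maps: a Short Proof]{Conformal Measures and Bowen's Formula for Critically Finite Random Maps: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

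\begin{document}

\begin{abstract}
Let $T$ be a critically finite random map of an interval, with full branches of negative Schwarzian derivative, over an ergodic automorphism. Using one concavity property and one Lyapunov function, we give a short proof of the theorem of Atnip and Urba\'nski on such maps, in the following sharper form.
\begin{enumerate}
\item Each admissible parameter $t$ has exactly one $t$--conformal random measure, and this measure has an ergodic invariant version.
\item Every $t\ge0$ is admissible.
\item The expected pressure is Lipschitz continuous and strictly decreasing.
\item Its zero is the Hausdorff dimension of almost every fiber, and equals $1$ only when the branches cover the interval.
\end{enumerate}
Two uniform estimates that are used without proof in the original paper are stated here as hypotheses. We show that the theorem is false without the first. The second is needed only for (2).
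\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Three subjects meet in this paper: the thermodynamic formalism of random maps, interval maps with negative Schwarzian derivative, and Lyapunov functions for positive operators.

The first deals with compositions
$$
T_\om^n=T_{\theta^{n-1}\om}\circ\cdots\circ T_{\theta\om}\circ T_\om
$$
driven by an ergodic automorphism $\theta$ of a probability space $(\Om,m)$. For expanding random maps, conformal measures and Bowen's dimension formula \cite{Bowen} are well understood; see \cite{MSU} and \cite{Rugh}, and \cite{AFGV} for interval maps with holes.

The second subject, for which we refer to \cite{Mis} and \cite{MS}, provides control of distortion in the presence of critical points. Atnip and Urba\'nski \cite{AU} combined the two. Their maps $T_\om$ send each member of a finite family $\cG$ of intervals onto $[0,1]$, and send the critical points, in at most two steps, to the repelling fixed point $0$. The points that can be iterated forever form a compact set $\cJ_\om(T)$.

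Write $\phi_{\om,\Dl}$ for the inverse of $T_\om|_\Dl$. A random measure, that is, a measurable family $\nu=(\nu_\om)$ of probability measures on the sets $\cJ_\om(T)$, is \emph{$t$--conformal} if there is a measurable $\lm:\Om\to(0,\infty)$ such that, for $m$--a.e. $\om$,
\begin{align}
\nu_{\theta\om}(T_\om(E))&=\lm_\om\int_E|T_\om'|^t\,d\nu_\om,\label{F}\\
\nu_\om(\phi_{\om,\Dl}(E))&=\lm_\om^{-1}\int_E|\phi_{\om,\Dl}'|^t\,d\nu_{\theta\om}.\label{B}
\end{align}
In \eqref{F}, $E\subset\cJ_\om(T)$ is any Borel set on which $T_\om$ is injective. In \eqref{B}, $E\subset[0,1]$ is any Borel set, $\Dl\in\cG$, and $0\cdot\infty=0$.

The results of \cite{AU} involve a set $AA(T)\subset[0,\infty)$ of \emph{admissible} parameters. We describe it in Definition~\ref{dAA}, and check in Proposition~\ref{ptrunc} that it is the same set. We prove the following.

\begin{theorem}\label{main}
Let $T$ be a critically finite random map, as in Section~\ref{setting}.
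\begin{enumerate}
\item For each $t\in AA(T)$ there is exactly one $t$--conformal random measure $\nu_t$.
\item $AA(T)=[0,\infty)$. Thus for every $t\ge0$ any two $t$--conformal random measures are equal.
\item For $t\in AA(T)$ the expected pressure $\cEP(t):=\int\log\lm_\om\,dm$ is finite and depends only on $t$.
\item The function $\cEP$ is strictly decreasing and Lipschitz continuous.
\item The number $b_T:=\sup\{t\in AA(T):\cEP(t)\ge0\}$ satisfies $\cEP(b_T)=0$ and $[0,b_T]\subset\Int(AA(T))$, the interior being relative to $[0,\infty)$.
\item $\HD(\cJ_\om(T))=b_T$ for $m$--a.e. $\om$.
\item $b_T=1$ if and only if $\bigcup_{\Dl\in\cG}\Dl=[0,1]$, in which case $\cJ_\om(T)=[0,1]$ for all $\om$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{inv}
For $t\in AA(T)$, exactly one $T$--invariant random measure is absolutely continuous with respect to $\nu_t$. It is ergodic and equivalent to $\nu_t$.
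\end{theorem}

These statements are due to \cite{AU}, with three exceptions: equality of conformal measures in place of equivalence, strict monotonicity, and the identity $AA(T)=[0,\infty)$.

The hypotheses require a comment. Section~4.3 of \cite{AU} records, as consequences of the axioms (M1)--(M7) of that paper, two estimates uniform in $\om$ on which its later arguments rely. They are (T3) and (T4) below, and we state them as assumptions.
\begin{itemize}
\item Some repair such as (T3) is unavoidable. Section~\ref{example} gives a system that satisfies the printed axioms and for which both (T3) and the theorem fail.
\item We could not derive (T4) from the printed axioms, which give no uniform bound on $T_\om''$. We use it only for item (2). Without (T4) all the other statements above remain proved. The one assertion of the main theorem of \cite{AU} that we then do not recover is the equivalence of conformal measures for $t\notin AA(T)$.
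\end{itemize}

In \cite{AU} the system is truncated near $0$, the Schauder--Tichonov Theorem is applied to each truncation, and long estimates justify a passage to the limit in the narrow topology. Equivalence of conformal measures rests there on Morse's covering theorem, and item (7) on mean porosity. We need none of these.

Their place is taken by our third subject. We read admissibility as a drift condition for an explicit function $V$ with poles at $0$ and $1$ (Lemma~\ref{ldrift}). Iterating this condition forward and backward gives two inequalities (Proposition~\ref{pkey}). From them, for a fixed $\om$, the normalized pullbacks of a point mass are seen to converge to the only conformal measure. The same two inequalities give the invariant density and item (7). Our outside tools are the ergodic theorems of Birkhoff and Kingman \cite{Kingman}, weak$^*$ compactness, and the mass distribution principle.

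Several ingredients are borrowed. The use of concavity in Lemma~\ref{lkoebe} is classical \cite{Mis}, \cite{MS}. Weights with poles on the postcritical set go back to the orbifold metric \cite{DH}, and were applied to transfer operators by Makarov and Smirnov \cite{MaS}. Drift conditions and decompositions at visits to a compact set come from Markov chain theory \cite{MT}; see \cite{BCGM} for operators that do not preserve mass. Our pressure is a random form of the tree pressure studied in \cite{PR}. The subtraction argument for uniqueness, the lower limit used for the invariant density, and the renewal count in Proposition~\ref{pall} are familiar devices from the theory of positive matrices.

\section{Basics of Critically Finite Random Maps}

\subsection{The Setting}\label{setting}
Let $\cG=\cG_E\sqcup\cG_C$, with $\cG_C\ne\emptyset$, be a finite family of closed subintervals of $I=[0,1]$ with disjoint interiors, and let $I_*$ be its union. The points $0$ and $1$ lie in distinct members $\Dl_0$ and $\Dl_1$. In words over the alphabet $\cG$ we abbreviate these two letters to $0$ and $1$.

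Let $\theta$ be an ergodic automorphism of a complete probability space $(\Om,m)$. Let $T_\om:I_*\to I$ be continuous maps such that $\om\mapsto T_\om(x)$ is measurable for each $x$. For a word $\Ga=\Ga_0\ldots\Ga_{n-1}\in\cG^n$ put
$$
\phi_{\om,\Ga}:=\phi_{\om,\Ga_0}\circ\cdots\circ\phi_{\theta^{n-1}\om,\Ga_{n-1}},\qquad
I_{\om,\Ga}:=\phi_{\om,\Ga}(I),\qquad
p_{\om,\Ga}:=|\phi_{\om,\Ga}'(1/2)|.
$$
The empty word gives the identity. The intervals $I_{\om,\Ga}$ are the \emph{cylinders} of level $n$, and $\cJ_\om=\cJ_\om(T):=\bigcap_n\bigcup_{\Ga\in\cG^n}I_{\om,\Ga}$. The skew product is $T(\om,x)=(\theta\om,T_\om(x))$.

The constants $C$, $c>0$, and those implied by $\lesssim$ and $\asymp$, may depend on the system and on $t$. Unless stated otherwise they do not depend on $\om$, on points, or on words. For a positive function $G$ on $\Om$ we write $G_\om^n:=G_\om G_{\theta\om}\cdots G_{\theta^{n-1}\om}$.

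We assume the following, for some $\kappa,A>1$ and $s>0$.
\begin{enumerate}
\item[(T1)] For $\Dl\in\cG$, the map $T_\om|_\Dl$ is a $C^3$ bijection onto $I$ with $|T_\om'|\le A$. Its Schwarzian derivative is $\le0$ at noncritical points.
\item[(T2)] $T_\om(0)=T_\om(1)=0$, and $|T_\om'|\ge\kappa$ on $[0,s]\cup[1-s,1]$ and on every $\Dl\in\cG_E$.
\item[(T3)] Every $\Dl\in\cG_C$ has an endpoint $c_\Dl$ and an order $\gamma_\Dl\ge1$ such that $|T_\om'(x)|\asymp|x-c_\Dl|^{\gamma_\Dl}$ for $x\in\Dl$.
\item[(T4)] $\phi_{\om,0^{n-1}}(1)-\phi_{\om,0^n}(1)\gtrsim1/(T_\om^n)'(0)$ for $n\ge1$.
\end{enumerate}
Conditions (T1) and (T2) are part of (M1)--(M5) in \cite{AU}, and (T3) is the form in which (M6) is used there. Condition (T4) holds, by the usual distortion estimate, if $T_\om''$ is uniformly bounded near $0$. It will not be used outside Proposition~\ref{pall}.

Set
$$
\gamma_+:=\max_{\Dl\in\cG_C}\gamma_\Dl,\qquad \alpha:=\frac{\gamma_+}{1+\gamma_+},\qquad d(x):=x(1-x),\qquad K_\eta:=[\eta,1-\eta].
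$$
Integrating (T3), and noting that $T_\om(c_\Dl)\in\{0,1\}$, we get
\begin{equation}\label{one}
|\phi_{\om,\Dl}'(x)|\asymp|x-T_\om(c_\Dl)|^{-\frac{\gamma_\Dl}{1+\gamma_\Dl}}\ \ (\Dl\in\cG_C),
\qquad
|\phi_{\om,\Dl}'(x)|\lesssim d(x)^{-\alpha}\ \ (\Dl\in\cG).
\end{equation}

Call $x\in\cJ_\om$ \emph{regular} if its orbit never meets $\{0,1\}$. A regular point has a unique itinerary, and all but countably many points of $\cJ_\om$ are regular. Decrease $s$ so that $As\le1/2$. Then a point outside $K_s$ lies in $\Dl_0\cup\Dl_1$ and is mapped into $[0,1/2]$. Also $T_\om(x)\ge\kappa x$ on $[0,s]$. This gives the following.

\begin{observation}\label{oesc}
Let $0<\eta\le s$. A piece of orbit lying outside $K_\eta$ has itinerary $00\ldots0$ or $10\ldots0$. Every regular point visits $K_\eta$ infinitely often.
\end{observation}

\subsection{Distortion and Contraction}

\begin{lemma}\label{lkoebe}
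Let $\phi=\phi_{\om,\Ga}$, $\phi(I)=[a,b]$, $x\in(0,1)$ and $y=\phi(x)$. Then
\begin{equation}\label{koebe}
\frac{p_{\om,\Ga}}4\le|\phi'(x)|\le\frac{p_{\om,\Ga}}{4d(x)^2}
\end{equation}
and
\begin{equation}\label{hyp}
|\phi'(x)|\,d(x)\le\Big(\frac1{y-a}+\frac1{b-y}\Big)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
By (T1) and the chain rule, the Schwarzian derivative $S\phi$ is nonnegative on $(0,1)$. The positive function $u=|\phi'|^{-1/2}$ satisfies $u''=-\frac12(S\phi)u$, so it is concave. Hence $u(1/2)\ge u(x)/2$ and $u(x)\ge2\min\{x,1-x\}u(1/2)$, which yields \eqref{koebe}.

Let $\ell\ge u$ be the tangent line to $u$ at $x$. Integrating $|\phi'|\ge\ell^{-2}$ gives
$$
|y-\phi(0)|\ge\frac{x}{\ell(0)\ell(x)},\qquad|y-\phi(1)|\ge\frac{1-x}{\ell(x)\ell(1)}.
$$
The reciprocals of the right-hand sides add up to $\ell(x)^2/d(x)$. This is \eqref{hyp}.
\end{proof}

\begin{lemma}\label{lshrink}
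There is $\xi<1$ such that $A^{-n}\le p_{\om,\Ga}\le4|I_{\om,\Ga}|\lesssim\xi^n$ for all $\Ga\in\cG^n$.
\end{lemma}

\begin{proof}
The first two inequalities follow from (T1) and \eqref{koebe}. For the third, let $\phi=\phi_{\om,\Dl}$ with $\Dl=[a,b]\in\cG$, and let $y=\phi(x)$. By \eqref{hyp},
$$
R:=|\phi'(x)|\frac{d(x)}{d(y)}\le r(y):=\frac{y^{-1}+(1-y)^{-1}}{(y-a)^{-1}+(b-y)^{-1}}<1.
$$
If $y\notin K_s$, then $|\phi'(x)|\le1/\kappa$. For $y\in K_s$ we have $r(y)\lesssim\operatorname{dist}(y,\partial\Dl)$. So $r(y)\le q$ there for some constant $q<1$, by compactness, and $|\phi'(x)|\le Cr(y)^{-\gamma_+}$, by (T2) and (T3). Therefore, for a fixed $\beta<1$ close enough to $1$,
$$
|\phi'(x)|\Big(\frac{d(x)}{d(y)}\Big)^\beta=R^\beta|\phi'(x)|^{1-\beta}
\le\max\big\{\kappa^{\beta-1},\,C^{1-\beta}q^{\beta-(1-\beta)\gamma_+}\big\}=:\xi<1.
$$
Thus every branch contracts the metric $d(x)^{-\beta}|dx|$ by the factor $\xi$. This metric dominates the Euclidean one and gives $I$ finite length.
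\end{proof}

\subsection{Transfer Operators and Conformal Measures}
Fix $t\ge0$. On functions on the \emph{open} interval $(0,1)$ define
$$
\cL_\om f:=\sum_{\Dl\in\cG}|\phi_{\om,\Dl}'|^t\,f\circ\phi_{\om,\Dl},\qquad
\cL_\om^n:=\cL_{\theta^{n-1}\om}\circ\cdots\circ\cL_\om.
$$
The dual operators act on Borel measures on $(0,1)$. We write $\|\sg\|$ for the total mass of $\sg$.

A \emph{chain over $\om$} is a sequence $(\sg_j)_{j\ge0}$ of finite Borel measures on $(0,1)$ such that $\sg_j=\cL_{\theta^j\om}^*\sg_{j+1}$. A \emph{finite chain} is a sequence $(\sg_j)_{j=0}^n$, $n\ge1$, that satisfies the same relations and ends with a multiple of $\delta_{1/2}$. In both cases $\sg_0$ is carried by the interiors of the cylinders of level $k$, for each available index $k$, and
\begin{equation}\label{cyl}
\sg_0(\phi_{\om,\Ga}(E))=\int_E|\phi_{\om,\Ga}'|^t\,d\sg_k\qquad(\Ga\in\cG^k,\ E\subset(0,1)).
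\end{equation}
In particular, the first term of an infinite chain is carried by regular points of $\cJ_\om$.

\begin{lemma}\label{lconf}
A measurable family of probability measures $\nu_\om$ on $I$ is a $t$--conformal random measure, with the function $\lm$, if and only if for a.e. $\om$
$$
\nu_\om(\{0,1\})=0\quad\text{and}\quad\cL_\om^*\nu_{\theta\om}=\lm_\om\nu_\om.
$$
In that case $(\nu_{\theta^j\om}/\lm_\om^j)_{j\ge0}$ is a chain over a.e. $\om$.
\end{lemma}

\begin{proof}
Let $\nu$ be conformal. By \eqref{B}, both $\nu_\om(\{0\})$ and $\nu_\om(\{1\})$ are positive multiples of $\nu_{\theta\om}(\{0\})$, so they vanish together. If $t>0$, then \eqref{F} with $E=\{c_\Dl\}$ shows that one of them vanishes for a.e. $\om$. If $t=0$, then \eqref{B} gives the same mass to all the points $\phi_{\om,\Ga}(0)$, $\Ga\in\cG^n$. There are at least $(\#\cG)^n/2$ of these and $0$ is one of them, so again $\nu_\om(\{0\})=0$. By \eqref{B} the endpoints of every $\Dl$ are now null, and summing \eqref{B} over $\Dl$ gives $\cL_\om^*\nu_{\theta\om}=\lm_\om\nu_\om$.

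Conversely, this equation produces the stated chain. So $\nu_\om$ is carried by regular points, and \eqref{cyl} gives \eqref{B}. Since $0<|T_\om'|<\infty$ in the interior of each $\Dl$, formula \eqref{F} follows by splitting $E$ among these interiors.
\end{proof}

\section{Expected Pressure 1}

Put $Z_n(\om):=\cL_\om^n\ind(1/2)=\sum_{\Ga\in\cG^n}p_{\om,\Ga}^t$. Summing \eqref{koebe}, we get
\begin{equation}\label{harnack}
4^{-t}Z_n(\om)\le\cL_\om^n\ind(x)\le(4d(x)^2)^{-t}Z_n(\om).
\end{equation}
Apply $\cL^k_{\theta^n\om}$ to the first inequality and evaluate at $1/2$. This gives
\begin{equation}\label{super}
Z_{n+k}(\om)\ge4^{-t}Z_n(\om)Z_k(\theta^n\om).
\end{equation}

\begin{proposition}\label{ppress}
For every $t\ge0$ there is $P(t)\in\mathbb R$ such that, for a.e. $\om$,
$$
P(t)=\lim_{n\to\infty}\frac1n\log Z_n(\om)=\lim_{n\to\infty}\frac1n\log Z_n(\theta^{-n}\om)=\lim_{n\to\infty}\frac1n\int\log Z_n\,dm.
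$$
The function $P$ is strictly decreasing and Lipschitz continuous, and has a zero $b>0$.
\end{proposition}

\begin{proof}
By \eqref{super} the sequence $-\log(4^{-t}Z_n)$ is subadditive, and by Lemma~\ref{lshrink} it is uniformly $O(n)$. Kingman's Subadditive Ergodic Theorem, applied to $\theta$ and to $\theta^{-1}$, gives the limits. Lemma~\ref{lshrink} also gives
$$
(t-t')\log(1/\xi)\le P(t')-P(t)\le(t-t')\log A\qquad(0\le t'\le t).
$$
Finally, $P(0)=\log\#\cG>0$.
\end{proof}

\begin{definition}\label{dAA}
Let $\chi_0:=\int\log T_\om'(0)\,dm>0$. We set
$$
AA(T):=\Big\{t\ge0:\ P(t)>-\frac{t\chi_0}{1+\gamma_+}\Big\}.
$$
\end{definition}

By Proposition~\ref{ppress}, this set is open in $[0,\infty)$ and contains $[0,b]$.

\section{Estimates from a Lyapunov Function}

In this section and the next, $t\in AA(T)$ is fixed. Admissibility says that $(\alpha t-t)\chi_0<P(t)$. So we can choose $\tau_0>\tau_1>\alpha t$ with $(\tau_0-t)\chi_0<P(t)$. If $t=1$, we also take $\tau_0<1$. Define
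$$
V(x):=x^{-\tau_0}+(1-x)^{-\tau_1}\ge1.
$$
Then $V$ tends to infinity at $0$ and $1$. By \eqref{one}, $\cL_\om\ind=o(V)$ at both points.

\begin{lemma}\label{ldrift}
There are an interval $K=K_\eta$ with $0<\eta\le s$, and a measurable function $G>0$ on $\Om$ with $\log G$ bounded, such that $\int\log G\,dm<P(t)$ and
\begin{equation}\label{drift}
\cL_\om V\le G_\om V\ \text{ outside }K,\qquad\cL_\om V\le C\ \text{ on }K.
\end{equation}
\end{lemma}

\begin{proof}
Consider the term of $\cL_\om V(x)$ coming from $y=\phi_{\om,\Dl}(x)$. If $y\in K_s$, it is $O(d(x)^{-\alpha t})$ by \eqref{one}. Otherwise $x\le1/2$, $|\phi_{\om,\Dl}'(x)|\le1$ and $\operatorname{dist}(y,\{0,1\})\ge x/A$. The term is then $O(x^{-\tau_0})$ if $\Dl=\Dl_0$, and $O(x^{-\tau_1})$ if $\Dl=\Dl_1$.

It follows that $\cL_\om V/V$ is uniformly bounded and tends to $0$ as $x\to1$. As $x\to0$ only the term of $\Dl_0$ survives, and
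$$
\lim_{x\to0}\frac{\cL_\om V(x)}{V(x)}
=\lim_{x\to0}\phi_{\om,0}'(x)^t\Big(\frac{\phi_{\om,0}(x)}x\Big)^{-\tau_0}=T_\om'(0)^{\tau_0-t}.
$$
Let $G_\om$ be the supremum of $\cL_\om V/V$ over $(0,1)\setminus K_\eta$. As $\eta\downarrow0$ it decreases boundedly to $T_\om'(0)^{\tau_0-t}$. So $\int\log G\,dm\to(\tau_0-t)\chi_0<P(t)$, and any small $\eta$ will do.
\end{proof}

The next proposition is the main estimate of the paper.

\begin{proposition}\label{pkey}
There is a measurable, a.e. finite function $H\ge1$ on $\Om$ such that
\begin{enumerate}
\item[(a)] $\cL_\om^n\ind\le H(\theta^n\om)Z_n(\om)V$ for all $n\ge0$;
\item[(b)] $\int V\,d\sg_0\le H(\om)\|\sg_0\|$ for every chain over $\om$, finite or infinite.
\end{enumerate}
\end{proposition}

\begin{proof}
With a large constant $C$, put
$$
H(\om):=C\sum_{k\ge0}\Big(\frac{G^k_{\theta^{-k}\om}}{Z_k(\theta^{-k}\om)}+\frac{G_\om^k}{Z_{k+1}(\om)}\Big).
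$$
Since $\int\log G\,dm<P(t)$, Birkhoff's Ergodic Theorem and Proposition~\ref{ppress} show that the terms decay exponentially for a.e. $\om$.

(a) Let $M_n:=\sup(\cL_\om^n\ind/V)$, so that $M_0\le1$. Using \eqref{harnack} on $K$ and \eqref{drift} outside $K$, we get
$$
M_n\le\max\{CZ_n(\om),\,G_{\theta^{n-1}\om}M_{n-1}\}.
$$
By induction and \eqref{super},
$$
M_n\lesssim\max_{0\le k\le n}Z_{n-k}(\om)\,G^k_{\theta^{n-k}\om}
\lesssim Z_n(\om)\max_{0\le k\le n}\frac{G^k_{\theta^{n-k}\om}}{Z_k(\theta^{n-k}\om)}.
$$

(b) Let $E_k$ be the set of points whose first visit to $K$ at a positive time occurs at time $k$. The sets $E_k$ carry $\sg_0$. For infinite chains this is Observation~\ref{oesc}, and for finite chains it holds because $1/2\in K$. Applying \eqref{drift} $k$ times gives
$$
\cL_\om^k(V\ind_{E_k})
=\ind_K\cL_{\theta^{k-1}\om}\big(\ind_{K^c}\cL_{\theta^{k-2}\om}(\cdots\ind_{K^c}\cL_\om V)\big)\le CG_\om^{k-1}.
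$$
By \eqref{harnack} we also have
\begin{equation}\label{mass}
\|\sg_0\|=\int\cL_\om^k\ind\,d\sg_k\ge4^{-t}Z_k(\om)\|\sg_k\|.
\end{equation}
Hence
$$
\int V\,d\sg_0=\sum_k\int\cL_\om^k(V\ind_{E_k})\,d\sg_k
\lesssim\|\sg_0\|\sum_{k\ge1}\frac{G_\om^{k-1}}{Z_k(\om)}.\qedhere
$$
\end{proof}

Integrate (a) against $\sg_n$, and then apply (b) over $\theta^n\om$. For every infinite chain over $\om$ this gives the converse of \eqref{mass}:
\begin{equation}\label{mass2}
\|\sg_0\|\le H(\theta^n\om)^2Z_n(\om)\|\sg_n\|.
\end{equation}

\section{Existence and Uniqueness of Conformal Measures}

Let $\Om_0$ be the set of those $\om$ for which $H(\theta^j\om)<\infty$ for all $j\in\mathbb Z$ and $\liminf_{n\to\infty}H(\theta^n\om)<\infty$. It is invariant, and has full measure by Poincar\'e recurrence. Let $(\sg_j^{(n)})_{j=0}^n$ be the finite chain over $\om$ that ends with $\delta_{1/2}/Z_n(\om)$. Its first term is the probability measure
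$$
\sg_0^{(n)}=\frac1{Z_n(\om)}\sum_{\Ga\in\cG^n}p_{\om,\Ga}^t\,\delta_{\phi_{\om,\Ga}(1/2)}.
$$

\begin{proposition}\label{pchain}
Let $\om\in\Om_0$. Up to a constant factor there is exactly one nonzero infinite chain over $\om$. Its first term, normalized, is the weak limit of $\sg_0^{(n)}$.
\end{proposition}

\begin{proof}
\emph{Existence.} By Proposition~\ref{pkey}(b) and \eqref{mass},
$$
\int V\,d\sg_j^{(n)}\le4^tH(\theta^j\om)/Z_j(\om)\qquad(n>j).
$$
So for each $j$ the measures $V\sg_j^{(n)}$ are bounded in the dual of $C_0((0,1))$. By a diagonal argument, every sequence $n\to\infty$ has a subsequence along which, for all $j$ and some measures $\sg_j$,
$$
\int f\,d\sg_j^{(n)}\longrightarrow\int f\,d\sg_j
$$
whenever $f$ is continuous on $(0,1)$ and is $o(V)$ at $0$ and $1$. This class of functions contains $f$ and $\cL_{\theta^j\om}f$ for each bounded continuous $f$. Hence $(\sg_j)$ is a chain, and $\|\sg_0\|=1$.

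\emph{Uniqueness.} Take such a limit $(\sg_j)$ along a sequence of integers $n$ on which $H(\theta^n\om)$ is bounded, say by $L$. Put $\epsilon:=4^{-t}L^{-2}$. Let $(\rho_j)$ be any infinite chain over $\om$. For $n$ in our sequence and $\Ga\in\cG^n$, formulas \eqref{cyl}, \eqref{koebe} and \eqref{mass2} give
$$
\rho_0(I_{\om,\Ga})\ge4^{-t}p_{\om,\Ga}^t\|\rho_n\|
\ge\epsilon\|\rho_0\|\frac{p_{\om,\Ga}^t}{Z_n(\om)}=\epsilon\|\rho_0\|\,\sg_0^{(n)}(I_{\om,\Ga}).
$$
Both measures are carried by the interiors of these cylinders, which shrink uniformly by Lemma~\ref{lshrink}. Testing against nonnegative functions in $C(I)$ and letting $n\to\infty$, we obtain
\begin{equation}\label{dom}
\rho_0\ge\epsilon\|\rho_0\|\,\sg_0.
\end{equation}

Let $a\ge0$ be the largest number with $\rho_0\ge a\sg_0$. The weights in \eqref{cyl} are positive and finite on $(0,1)$, so $\rho_j\ge a\sg_j$ for every $j$. Thus $(\rho_j-a\sg_j)$ is again a chain, and \eqref{dom} applies to it. The maximality of $a$ forces $\rho_0=a\sg_0$, and then $\rho_j=a\sg_j$ for all $j$ by \eqref{mass}.

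In particular, all the subsequential limits of $\sg_0^{(n)}$ coincide.
\end{proof}

\begin{theorem}\label{tconf}
For $t\in AA(T)$ there is exactly one $t$--conformal random measure $\nu=\nu_t$. Its function $\lm$ is unique a.e., and for a.e. $\om$ and all $n$,
\begin{equation}\label{lambda}
4^{-t}Z_n(\om)\le\lm_\om^n\le H(\theta^n\om)^2Z_n(\om).
\end{equation}
Moreover, $\int\log\lm\,dm=P(t)$.
\end{theorem}

\begin{proof}
For $\om\in\Om_0$ put $\nu_\om:=\lim_n\sg_0^{(n)}$. As a limit, it depends measurably on $\om$. Dropping the first term of the chain over $\om$ leaves a nonzero chain over $\theta\om$. By uniqueness, $\cL_\om^*\nu_{\theta\om}=\lm_\om\nu_\om$, where $\lm_\om=\int\cL_\om\ind\,d\nu_{\theta\om}\in(0,\infty)$. By Lemma~\ref{lconf}, $\nu$ is conformal.

By the same lemma, any conformal random measure gives a chain over a.e. $\om$. So it equals $\nu$ and has the same $\lm$.

Formula \eqref{lambda} is \eqref{mass} together with \eqref{mass2}. It shows that $\log\lm$ is bounded below, so $\frac1n\log\lm_\om^n\to\int\log\lm\,dm\in(-\infty,\infty]$ a.e. Along the times at which $H(\theta^n\om)$ stays bounded, \eqref{lambda} identifies this limit as $P(t)$.
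\end{proof}

This proves items (1) and (3) of Theorem~\ref{main}, with $\cEP=P$ on $AA(T)$. Items (4) and (5), with $b_T=b$, now follow from Proposition~\ref{ppress} and the sentence after Definition~\ref{dAA}.

\section{Expected Pressure 2}

We first prove item (2) of Theorem~\ref{main}. The idea is that an excursion from a critical point of the highest order to a neighborhood of $0$ has a weight governed by $\chi_0/(1+\gamma_+)$. The freedom to choose the lengths of successive excursions adds entropy.

\begin{proposition}\label{pall}
Under {\rm(T4)} we have $AA(T)=[0,\infty)$.
\end{proposition}

\begin{proof}
The interval $[\phi_{\om,0^{n+2}}(1),\phi_{\om,0^{n+1}}(1)]$ is the image under $\phi_{\om,0^n}$ of a subinterval of $[A^{-2},1-A^{-1}]$. So \eqref{koebe} and (T4) give
$$
p_{\om,0^n}\gtrsim1/(T_\om^n)'(0)=\phi_{\om,0^n}'(0).
$$
By the concavity of $(\phi_{\om,0^n}')^{-1/2}$, it follows that $\phi_{\om,0^n}'\lesssim p_{\om,0^n}$ on $[0,1/2]$. Hence $\phi_{\om,0^n}(1/2)\lesssim p_{\om,0^n}$.

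Take $\Dl\in\cG_C$ with $\gamma_\Dl=\gamma_+$. Let $i=T_\om(c_\Dl)\in\{0,1\}$, and let $e=e(\om)$ be the two-letter word $\Dl i$. Then $e\ne00$, because $0$ is not a critical point. We have $|\phi_{\theta\om,i}(x)-i|\lesssim x$ by (T2), and $|\phi_{\theta\om,i}'|\ge1/A$. So \eqref{one} gives $|\phi_{\om,e}'(x)|\gtrsim x^{-\alpha}$, and therefore
$$
p_{\om,e0^n}\gtrsim p_{\theta^2\om,0^n}^{1-\alpha}\gtrsim\big((T_\om^{n+2})'(0)\big)^{-(1-\alpha)}\qquad(n\ge0).
$$

Now form words of length $2n$ out of $n$ blocks. The first block is $e$, and each later block is either $00$ or $e$, with $e$ taken in the appropriate fiber. These words are distinct. Suppose such a word $\Ga$ has $j$ blocks $e$, and cut it in front of each of them. The last display and the lower bound in \eqref{koebe} give
$$
p_{\om,\Ga}\ge c^j\big((T_\om^{2n})'(0)\big)^{-(1-\alpha)}.
$$
Summing over these words, we get
$$
Z_{2n}(\om)\ge c^t(1+c^t)^{n-1}\big((T_\om^{2n})'(0)\big)^{-t(1-\alpha)}.
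$$
Thus $P(t)\ge\frac12\log(1+c^t)-t\chi_0/(1+\gamma_+)$ for every $t\ge0$.
\end{proof}

The rest of this section serves only to match our definition of $AA(T)$ with that of \cite[Section~9]{AU}. There one considers the truncated sets
$$
\cJ_\om^{(k)}:=\{x\in\cJ_\om:T_\om^n(x)\ge\phi_{\theta^n\om,0^k}(1)\text{ for all }n\ge0\},
$$
and random measures $\nu_k$ on them whose eigenvalues satisfy
$$
\lm_{k,\om}^n=\int\cL_\om^n\ind_{\cJ_\om^{(k)}}\,d\nu_{k,\theta^n\om}.
$$
With $\cEP_k(t):=\int\log\lm_k\,dm$, admissibility is defined as in Definition~\ref{dAA}, but with $\limsup_k\cEP_k(t)$ in place of $P(t)$.

\begin{proposition}\label{ptrunc}
For any such measures $\nu_k$ we have $\lim_{k\to\infty}\cEP_k(t)=P(t)$.
\end{proposition}

\begin{proof}
Since $\cJ_\om^{(k)}\subset[A^{-k},1-A^{-k-1}]$, formula \eqref{harnack} gives $\lm_{k,\om}^n\le C_kZ_n(\om)$. Hence $\cEP_k(t)\le P(t)$.

If $\Ga\in\cG^k$ ends with the letter $1$, then $\phi_{\om,\Ga}$ maps $\cJ_{\theta^k\om}^{(k)}$ into $\cJ_\om^{(k)}$, since it creates no new run of $k$ zeros. Summing over these words gives $\lm_{k,\om}^k\ge(4A)^{-t}Z_{k-1}(\om)$. So $k\,\cEP_k(t)\ge\int\log Z_{k-1}\,dm-t\log(4A)$. Divide by $k$ and use Proposition~\ref{ppress}.
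\end{proof}

\section{Invariant Measures}

\begin{proof}[Proof of Theorem~\ref{inv}]
Let $\nu=\nu_t$, and put
$$
q_\om^{(n)}:=\frac{\cL^n_{\theta^{-n}\om}\ind}{\lm^n_{\theta^{-n}\om}},\qquad q_\om:=\liminf_{n\to\infty}q_\om^{(n)}.
$$
We have $\int q_\om^{(n)}d\nu_\om=1$. By \eqref{harnack} and \eqref{lambda}, $q_\om^{(n)}\ge4^{-t}H(\om)^{-2}$. So $q_\om>0$, and by Fatou's Lemma $h(\om):=\int q_\om\,d\nu_\om\in(0,1]$.

The operator $\cL_\om$ is a finite sum with positive weights, and $\cL_\om q_\om^{(n)}=\lm_\om q_{\theta\om}^{(n+1)}$. Hence
$$
\cL_\om q_\om\le\lm_\om q_{\theta\om}.
$$
Integrating against $\nu_{\theta\om}$ gives $h\le h\circ\theta$. By ergodicity $h$ is a.e. constant, and so the last display is an equality $\nu_{\theta\om}$--a.e. This means that $\mu_\om:=h^{-1}q_\om\nu_\om$ is a $T$--invariant random measure. It is equivalent to $\nu$.

Let $E$ be a measurable set with $T^{-1}(E)=E$, and let $E_\om$ be its fibers. Then $(\ind_{E_{\theta^j\om}}\nu_{\theta^j\om}/\lm_\om^j)_{j\ge0}$ is a chain over a.e. $\om$. By Proposition~\ref{pchain} it equals $a(\om)$ times the chain $(\nu_{\theta^j\om}/\lm_\om^j)_{j\ge0}$. Necessarily $a(\om)=\nu_\om(E_\om)\in\{0,1\}$ and $a(\theta\om)=a(\om)$. So $a$ is a.e. constant, and $\mu$ is ergodic.

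Finally, an invariant probability measure that is absolutely continuous with respect to the ergodic measure $\mu$ equals $\mu$.
\end{proof}

\section{Bowen's Formula}

It remains to prove items (6) and (7) of Theorem~\ref{main}. Recall that $b_T=b$.

\begin{theorem}\label{tbowen}
$\HD(\cJ_\om)=b$ for $m$--a.e. $\om$.
\end{theorem}

\begin{proof}
It suffices to compare $\HD(\cJ_\om)$ with each rational $t\ne b$.

Let $t>b$, so that $\sum_nZ_n(\om)<\infty$ a.e. By Observation~\ref{oesc}, for each $N$ the regular points of $\cJ_\om$ are covered by the intervals $\phi_{\om,\Ga}(K_s)$ with $\Ga\in\cG^n$, $n\ge N$. By \eqref{koebe}, the $t$-th powers of their lengths add up to at most $C\sum_{n\ge N}Z_n(\om)$, which tends to $0$. The other points of $\cJ_\om$ form a countable set. Hence $\HD(\cJ_\om)\le t$.

Let $0<t<b$. Then $t$ is admissible, and $Z_n(\om)$ grows exponentially a.e. Let $\nu=\nu_t$, and let $B$ be an open interval of length less than $1$. Given a regular point $x\in B$, let $k\ge1$ be the first level at which its cylinder lies in $B$. Let $n\ge k$ be the first time with $T_\om^n(x)\in K_s$, and let $\Ga\in\cG^n$ be the itinerary of $x$ up to that time. Then $x\in\phi_{\om,\Ga}(K_s)$ and $p_{\om,\Ga}\le4|B|$. By \eqref{cyl}, \eqref{koebe} and \eqref{lambda},
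$$
\nu_\om(\phi_{\om,\Ga}(K_s))\lesssim\frac{p_{\om,\Ga}^t}{\lm_\om^n}\lesssim\frac{|B|^t}{Z_n(\om)}.
$$

We count the words $\Ga$ of a given length $n$ that arise in this way. There are $n$ choices of $k$. The cylinder of level $k-1$ contains an endpoint of $B$, which leaves at most four choices for the first $k-1$ letters. One arbitrary letter follows. By Observation~\ref{oesc} there are at most two choices for the remainder. So at most $8n\#\cG$ words arise, and
$$
\nu_\om(B)\lesssim|B|^t\sum_{n\ge1}\frac n{Z_n(\om)}.
$$
The series converges and does not depend on $B$. The mass distribution principle gives $\HD(\cJ_\om)\ge t$.
\end{proof}

\begin{theorem}
We have $b=1$ if and only if $I_*=I$, and then $\cJ_\om=I$ for every $\om$.
\end{theorem}

\begin{proof}
If $I_*=I$, then clearly $\cJ_\om=I$, and $b=1$ by Theorem~\ref{tbowen}.

Suppose that $b=1$ and $I_*\ne I$. Then $t=1$ is admissible, and the corresponding function $V$ is Lebesgue integrable. Put
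$$
\Lambda_n:=\sum_{\Ga\in\cG^n}|I_{\om,\Ga}|=\int_0^1\cL_\om^n\ind\,dx.
$$
Proposition~\ref{pkey}(a) gives $\Lambda_n\lesssim H(\theta^n\om)Z_n(\om)$. Together with \eqref{harnack} this yields
$$
\Lambda_n-\Lambda_{n+1}=\int_{I\setminus I_*}\cL_\om^n\ind\,dx\ge\frac{|I\setminus I_*|}4Z_n(\om)\ge\frac{c\,\Lambda_n}{H(\theta^n\om)}.
$$
Therefore
$$
Z_n(\om)\le4\Lambda_n\le4\exp\Big(-c\sum_{j<n}\frac1{H(\theta^j\om)}\Big).
$$
By Birkhoff's Ergodic Theorem, $P(1)\le-c\int H^{-1}dm<0$. This contradicts $b=1$.
\end{proof}

The proof of Theorem~\ref{main} is complete.

\section{An Example Concerning the Hypotheses}\label{example}

Axiom (M6) of \cite{AU} asks that
$$
T_\om(x)=T_\om(c_\Dl)+A_\Dl(x)(x-c_\Dl)^{1+\gamma_\Dl},
$$
where $A_\Dl$ is $C^3$ and $|A_\Dl|,|A_\Dl'|\in[1/A,A]$. This gives (T3) near $c_\Dl$, but it allows $T_\om$ to be almost flat at the other end of $\Dl$. We show that the theorem can then fail. Nothing above depends on this section.

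Let $\cG$ consist of $\Dl_0=[0,\frac14]$, $\Dl=[\frac38,\frac58]$ and $\Dl_1=[\frac34,1]$. With $g(y)=y(3-y)/2$, let $T_\om(x)=g(4x)$ on $\Dl_0$ and $T_\om(x)=g(4-4x)$ on $\Dl_1$. On these two intervals $2\le|T_\om'|\le6$, and $T_\om'(0)=6$. On $\Dl$ let
$$
T_\om(x)=\frac{F\big(a_\om(4x-\frac32)\big)}{F(a_\om)},\qquad F=E^2,\qquad E(y)=1-e^{-3y/(1-y)},\qquad a_\om\in[\tfrac12,1).
$$
All branches have negative Schwarzian derivative, by the chain rule. The function $E$ is smooth on $[0,1]$, with $E(0)=0$ and $E''<0$ on $[0,1)$. So $E(y)/y$ is smooth and positive on $[0,1]$, with negative derivative. Hence (M6) holds with $\gamma_\Dl=1$ and uniform constants. The other conditions among (M1)--(M7) are immediate, and (T4) holds as well.

Put $N(\om):=-\log_6(1-F(a_\om))$. Choose the $a_{\theta^j\om}$ independent and identically distributed, with $\int N\,dm=\infty$. Direct differentiation gives
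$$
F'\lesssim(1-F)\log^2\frac2{1-F}.
$$
For the fixed expanding branches we have $1-\phi_{\om,10^n}(1/2)\asymp p_{\om,10^n}\asymp6^{-n}$. If $1\le n\le N(\om)$ and $x=\phi_{\theta\om,10^n}(1/2)$, then $1-xF(a_\om)\asymp6^{-n}$. It follows that $|\phi_{\om,\Dl}'(x)|\gtrsim6^n/n^2$, and so
$$
p_{\om,\Dl10^n}\gtrsim n^{-2}\qquad(1\le n\le N(\om)).
$$

Fix an integer $M\ge1$. By the Borel--Cantelli Lemma, for a.e. $\om$ we have $N(\theta^j\om)\ge Mj$ for infinitely many $j$. For such $j$ the word $\Ga=0^j\Dl10^{Mj}$ satisfies $p_{\om,\Ga}\gtrsim6^{-j}(Mj)^{-2}$. As $M$ is arbitrary,
$$
\limsup_{n\to\infty}\frac1n\log Z_n(\om)\ge0\qquad\text{for every }t\ge0.
$$

Lemmas~\ref{lkoebe} and~\ref{lconf}, and so \eqref{mass}, do not use the uniformity in (T3). Thus every $t$--conformal random measure has $\lm_\om^n\ge4^{-t}Z_n(\om)$, and hence $\int\log\lm\,dm\ge0$. Whatever set $AA(T)$ of parameters with conformal measures one chooses, it follows that $b_T=\sup AA(T)$. Items (6) and (7) would give $b_T<1$, and then $b_T$ is not an interior point of $AA(T)$, contrary to item (5).

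\end{document}
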